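# A Dichotomy for Quantified Constraints over Finite Relation Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qualitative calculi for reasoning about time and space are usually presented as finite relation algebras. Classifying the complexity of their constraint networks is Hirsch's Really Big Complexity Problem, which has been solved only for restricted classes of algebras. We solve its quantified counterpart. For every square representation of every finite relation algebra, the quantified constraint satisfaction problem over the relations of the algebra is in P or PSPACE-hard, and we describe the border explicitly. We assume neither homogeneity nor finite boundedness. In particular, the dichotomy holds for every ω-categorical structure equipped with all its definable binary relations. The tractable cases are solved by a single algorithm and include the point algebra for branching time.

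## 1 Introduction

The constraint satisfaction problem $\mathrm{CSP}(\mathfrak B)$ of a relational structure $\mathfrak B$ asks whether an existentially quantified conjunction of atomic formulas holds in $\mathfrak B$. The quantified problem $\mathrm{QCSP}(\mathfrak B)$ also permits universal quantifiers. Over finite domains, QCSPs realize unexpected complexity classes [20].

Over infinite domains, progress has come one base structure at a time. Equality languages were classified in [4, 21]. For languages definable in $(\mathbb Q;<)$, Rydval, Semanišinová and Wrona [18] proved a dichotomy between P and coNP-hardness within the Ord-Horn fragment. Here we prove a dichotomy in which the base structure is not fixed. Its setting is the formalism of qualitative reasoning from which Ord-Horn originated.

### 1.1 Relation algebras

A *square representation* of a finite relation algebra is a finite family of binary relations on a set $B$ that contains equality and is closed under Boolean operations in $B^2$, converse and composition. We view it as a structure $\mathfrak B$ and call it simply a *representation*. Its minimal non-empty relations are its *atoms*. Standard examples come from the point algebras for linear, branching and partially ordered time, from Allen's interval algebra, and from the region connection calculi.

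Hirsch [15] asked for the complexity of network satisfaction, the existential problem, for all finite relation algebras. Some of these problems are undecidable [17]. Classifications are known for small algebras [5] and for symmetric algebras under further hypotheses [7, 22]. The usual hypothesis is a *normal* representation, one that is homogeneous and realizes every network of atoms whose triangles are consistent.

In the quantified setting, equality and linear time are known to be tractable [4, 10]. We know of no classification for a general class of relation algebras.

### 1.2 Contributions

Two conditions determine the complexity.

- A *split* of a set $X\subseteq B$ is a partition into non-empty sets $X_1,X_2$ such that $X_1\times X_2$ lies in one atom. We call $\mathfrak B$ *decomposable* if every finite set with at least two elements has a split.
- Let $E'\subseteq E$ be equivalence relations of $\mathfrak B$. An $E$-class is a *finite section* if it has at least three elements and consists of finitely many, but at least two, $E'$-classes.

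**Theorem 1.** *If a representation $\mathfrak B$ is decomposable and has no finite section, then $\mathrm{QCSP}(\mathfrak B)$ is in P.*

Theorem 1 is proved in Section 3 and is our main technical result. It covers the left linear point algebra of branching time. Indeed, every finite forest order either has a greatest element or falls into two incomparable parts, and the representations of this algebra are infinite and have only trivial equivalence relations.

**Theorem 2.** *If a representation $\mathfrak B$ is not decomposable or has a finite section, then $\mathrm{QCSP}(\mathfrak B)$ is PSPACE-hard.*

Theorem 2 is proved in Section 4. Together the two theorems give the dichotomy.

**Theorem 3.** *For every square representation $\mathfrak B$ of a finite relation algebra, $\mathrm{QCSP}(\mathfrak B)$ is in P if $\mathfrak B$ is decomposable and has no finite section, and is PSPACE-hard otherwise.*

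The orbits of pairs of an ω-categorical structure are the atoms of a representation. This gives the following.

**Corollary 4.** *For every ω-categorical structure, the QCSP over all its first-order definable binary relations is in P or PSPACE-hard.*

For normal representations the tractable cases can be listed.

**Corollary 5.** *Let $\mathfrak B$ be a countable normal representation with at least three elements. If $\mathfrak B$ is a lexicographic product of infinite cliques and copies of $(\mathbb Q;<)$, possibly followed by a last factor that is a two-element clique, then $\mathrm{QCSP}(\mathfrak B)$ is in P. Otherwise it is PSPACE-complete.*

The answer can depend on the representation. Consider the finitely supported sequences $\mathbb Z\to\{0,1\}$, with two of them adjacent when they first differ at an even position. This graph represents the same algebra as the random graph. It falls under Theorem 1, while the random graph falls under Theorem 2.

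Several ingredients have earlier sources.

- Decomposability comes from the theory of 2-structures and symbolic ultrametrics [3, 12].
- Our deletion procedure resembles existential algorithms for trees, branching time and cographs [1, 8, 14, 16].
- The idea of identifying all later universal variables with one value, and computing what this forces, is taken from [18].
- Lemma 14 adapts the reduction of Zhuk, Martin and Wrona [21].
- Equivalence relations with finitely many classes were used for NP-hardness in [6].

Theorem 3 concerns the language of *all* relations of a representation. It does not classify proper fragments, or expansions of tractable representations by relations of higher arity. It therefore does not subsume the dichotomy of [18].

## 2 Preliminaries

### 2.1 Quantified constraints

We view an instance $\Phi$ as a game between an existential player (EP) and a universal player (UP). They assign values in the order of the quantifier prefix, and the EP wins if all constraints hold. Exactly one player has a winning strategy.

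For a set $K$ of variables, $\Phi[K]$ is obtained by deleting all other variables and the constraints containing them. If $\Phi$ is true, so is $\Phi[K]$. A relation is *pp-definable* if it is defined by an existentially quantified conjunction of atomic formulas. Such relations may be used freely in reductions.

We use three known results.

- The QCSP for binary relations on a two-element set is in P [2].
- The QCSP of the clique $K_m$ is PSPACE-complete for $m\ge3$ [9].
- The QCSP of a Boolean language that is not Horn, dual Horn, bijunctive or affine is PSPACE-complete, even without constants [11].

### 2.2 Representations

Write $\langle x,y\rangle$ for the atom containing $(x,y)$. Closure under composition amounts to the following extension property.

> **(E)** If $\langle x,y\rangle=\langle x',y'\rangle$, then for every $z$ there is $z'$ with $\langle x',z'\rangle=\langle x,z\rangle$ and $\langle y',z'\rangle=\langle y,z\rangle$.

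A representation is *integral* if equality is an atom. In that case, by (E), every element is the first entry of a pair in every atom.

If $\mathfrak B$ is not integral, then $\langle x,x\rangle=\langle y,y\rangle$ defines an equivalence relation with finitely many, and at least two, classes. By (E) it is a relation of $\mathfrak B$. So $B$ itself is a finite section whenever $|B|\geq 3$.

A *shade* is a relation $c\cup c^{-1}$, where $c$ is an atom disjoint from equality. The atom $c$ is *asymmetric* if $c\ne c^{-1}$.

**Lemma 6.** *If $\mathfrak B$ is not decomposable, then one of the following holds.*

- *(a) There are three elements whose three pairs have different shades.*
- *(b) Some shade induces a path on four elements.*
- *(c) Some asymmetric atom is not transitive.*

*Proof.* Suppose that none holds, and let $X$ be finite with $|X|\ge2$. Since (a) fails, Gallai's theorem [13] partitions $X$ into at least two parts, with one shade between any two parts and at most two shades between parts overall. A graph with at least two vertices and no induced four-vertex path is disconnected or has a disconnected complement [19]. Applying this to representatives of the parts, we get a bipartition of $X$ whose crossing pairs all have one shade $\sigma$.

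If $\sigma$ is an atom, this is a split. Otherwise $\sigma=c\cup c^{-1}$ with $c$ asymmetric and transitive. The graph of pairs of $X$ outside $\sigma$ has at least two components. If $x,x'$ are adjacent in this graph, no $y$ satisfies both $c(x,y)$ and $c(y,x')$. Hence all pairs between two components have the same orientation, and $c$ orders the components linearly. The first component and the union of the others form a split. ∎

## 3 Identifying the tractable cases

Throughout this section, $\mathfrak B$ is decomposable and has no finite section. Domains with at most two elements are handled by [2], so we assume $|B|\ge3$. Then $\mathfrak B$ is integral. Passing to an elementary substructure, we may assume that it is countable.

### 3.1 Levels and trees

For atoms $c,d$ of different shades, write $c\rhd d$ if there are $x,y,z$ with
$$\langle x,y\rangle=d,\qquad \langle x,z\rangle=\langle y,z\rangle=c.$$
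Exchanging $x$ and $y$ shows that $c\rhd d$ is equivalent to $c\rhd d^{-1}$.

Any two atoms $c,d$ of different shades satisfy $c\rhd d$ or $d\rhd c$. To see this, choose $x,y,z$ with $\langle x,y\rangle=d$ and $\langle x,z\rangle=c$. A split of this triple must isolate $z$ or $y$.

Draw an arc from the shade of $c$ to the shade of $d$ whenever $c\rhd d$. The strong components of this digraph are the *levels* $L_1,\dots,L_h$, numbered so that no arc leads to an earlier level. Let $E_k$ be the union of equality and the shades in $L_k,\dots,L_h$. Thus $E_1=B^2$, and $E_{h+1}$ is equality.

**Lemma 7.** *If $E_k(x,y)$ holds and $E_k(x,z)$ fails, then $\langle x,z\rangle=\langle y,z\rangle$. In particular, $E_k$ is an equivalence relation.*

*Proof.* Assume $x\neq y$. A split of $\{x,y,z\}$ cannot isolate $x$. It cannot isolate $y$ either, since this would give $\langle x,y\rangle\rhd\langle x,z\rangle$, an arc to an earlier level. So it isolates $z$. ∎

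Let $Q$ be the quotient of an $E_k$-class by $E_{k+1}$. We call its elements *points*. By Lemma 7, two distinct points determine an atom of level $L_k$. The quotient is decomposable and inherits (E) for triangles with atoms in $L_k$.

Suppose that $L_k$ consists of one symmetric atom and that $Q$ is finite. Since there is no finite section, the $E_k$-class has exactly two elements. Integrality and (E) then imply that $k=h$ and that every $E_h$-class has two elements. Set $\ell=h-1$ if this happens, and $\ell=h$ otherwise. In either case, all $E_{\ell+1}$-classes are isomorphic and have at most two elements.

Fix $k\le\ell$. We describe finite non-empty sets $X\subseteq Q$ by rooted binary trees $T(X)$ with leaf set $X$ and an additional *top edge* above the root. Inner vertices are called *nodes*. The leaf sets of the two subtrees at a node are its *sides*. A *tree system* is a choice of all the $T(X)$ such that:

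1. the sides of every node form a split of their union;
2. for $X\subseteq Y$, the tree $T(X)$ arises from $T(Y)$ by deleting the leaves outside $X$ and suppressing nodes with one child.

A point $z\notin X$ *hangs on* an edge $\varepsilon$ of $T(X)$ if $T(X\cup\{z\})$ arises by subdividing $\varepsilon$ and attaching $z$. Its *label* is $\langle x,z\rangle$, for any leaf $x$ below $\varepsilon$.

Let $C=\{c_1,\dots,c_q\}$ be a set of atoms. The edge $\varepsilon$ has *width at least $m$* if $qm$ points can be hung on it simultaneously, at different nodes, with labels spelling $(c_1\cdots c_q)^m$ from top to bottom.

**Lemma 8.** *There is a set $C$ containing all atoms of $L_k$, except possibly one atom $e$ with $e^{-1}\in C$, such that every quotient $Q$ has a tree system with the following properties.*

- *If the sides of a node satisfy $X_1\times X_2\subseteq e$, then $X_1$ is a single leaf. We call such a leaf* tight.
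- *The top edge and the edges directly above non-tight leaves have infinite width.*

*Proof.* Suppose first that $L_k$ has one shade, and let $C$ contain all its atoms. If the shade is an atom, $Q$ is an infinite clique. Otherwise decomposability makes the two atoms transitive, and integrality and (E) make $Q$ a dense linear order without endpoints.

In both cases, identify $Q$ with the set of sequences $\mathbb Z\to\{0,1\}$ that differ from $i\mapsto i\bmod 2$ in finitely many positions. In the second case, order them lexicographically. Splitting each finite set at the first position where its members differ gives the required system.

Now suppose that $L_k$ has several shades. Let $C$ consist of the atoms $c$ of $L_k$ such that $c\rhd d$ for some atom $d$ of $L_k$. By strong connectivity, every shade has an atom in $C$. Of two atoms with different shades, at least one belongs to $C$. So at most one atom $e$ is omitted, and $e^{-1}\in C$. Since $c\rhd d$ implies $c\rhd d^{-1}$, walks between shades lift to $\rhd$-walks in $C$. Hence $C$ is strongly connected under $\rhd$.

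Consider a split with $X_1\times X_2\subseteq e$ and $|X_1|\ge2$. All pairs in $X_1$ have the shade of $e$, because $e\notin C$. Thus $X_1$ has a split with $X_{11}\times X_{12}\subseteq e$, and $(X_{11},X_{12}\cup X_2)$ is another split with atom $e$. Repeating this, we can make the first part a singleton. So every finite set has a tree satisfying condition 1 and the first assertion. These properties survive deletion of leaves, so compactness yields a tree system.

Let $x$ be a non-tight leaf, and let $z$ lie on the other side of its parent. Then $c=\langle x,z\rangle$ belongs to $C$. If $c\rhd d$ with $d\in C$, property (E) gives $y$ with $\langle x,y\rangle=d$ and $\langle y,z\rangle=c$. The only split of $\{x,y,z\}$ isolates $z$. Hence $y$ hangs on the edge above $x$, with label $d$. Iterating along $\rhd$-walks in $C$ proves that this edge has infinite width.

For the top edge, take $x,z$ on opposite sides of the root with $c=\langle x,z\rangle\in C$. If $d\rhd c$ with $d\in C$, property (E) gives $y$ with $\langle x,y\rangle=\langle z,y\rangle=d$. This point hangs on the top edge, and we iterate along reversed walks. If $X$ is a singleton, both arguments start by adding any point with a label in $C$. ∎

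If $e$ exists, put $r=e^{-1}$. For branching time, $r(x,y)$ says that $y$ is a proper ancestor of $x$. The tight leaves of $T(X)$ are then the points with a proper descendant in $X$.

We record three consequences of the definitions, for $m\ge1$.

- **(W1)** Suppose an edge has width at least $3m$ and one point is added. Then the edge, or one of its two parts if it is subdivided, has width at least $m$. Indeed, the new point disrupts at most one block $c_1\cdots c_q$.
- **(W2)** On an edge of width at least $3m$, a point with any prescribed label in $C$ can be hung so that both parts have width at least $m$.
- **(W3)** Nothing hangs on the edge directly above a tight leaf. If $y$ is a non-tight leaf and $\langle y,z\rangle=e$, then $z$ hangs on the edge above $y$. This is because the side containing $y$ at the node separating $y$ from $z$ must be $\{y\}$.

### 3.2 The algorithm

Theorem 1 is the case $k=1$ of the following statement.

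**Proposition 9.** *For every $k\le\ell+1$, there is a polynomial-time algorithm that accepts only instances true in every $E_k$-class and rejects only instances false in every $E_k$-class.*

The case $k=\ell+1$ follows from [2]. Fix $k\le\ell$ and assume the statement for $k+1$.

Number the variables of $\Phi$ by $1,\dots,n$ in prefix order, and write $[t]=\{1,\dots,t\}$. Let $U_t$ be the set of universal variables after $t$. Constraints of the form $R(x,x)$ are always true or always false, so we assume there are none.

Call a set $K$ of variables *viable* if the algorithm for $k+1$ accepts $\Phi[K]$. Subsets of viable sets are viable.

For an atom $c$ of $L_k$, draw an arc $x\to y$ between distinct variables if a constraint on them excludes $\langle x,y\rangle=c$. A *$c$-path in $S$* is a directed path of these arcs with all vertices in $S$. Reversing a $c$-path gives a $c^{-1}$-path. We repeatedly use the following observation.

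> **(P)** Suppose all variables of $S$ are placed in $X_1\cup X_2$, where $X_1\times X_2\subseteq c$. If a $c$-path in $S$ leads from a variable placed in $X_1$ to one placed in $X_2$, then some constraint is violated.

For $p\in S$, define $K(S,p)$ as follows.

- If $e$ does not exist, it is $\{x\in S:x\ge p\}$.
- If $e$ exists, it consists of those $x\in S$ with $x\ge p$ that have an $r$-path in $S$, possibly of length zero, to $\{p\}\cup U_p$.

The variable $p$ is *safe in $S$* if $K(S,p)$ is viable and, when $e$ exists, no $r$-path in $S$ leads from $U_p$ to $p$.

An existential variable $p\in S$ is *free in $S$* if, for some $c\in C$, both of the following hold:

- no $c$-path in $S$ leads to $p$ from an earlier variable or from a universal variable;
- if $c=r$, then $p$ is safe in $S$.

Safety and freeness persist when $S$ shrinks. Call $S$ *$t$-stuck* if no variable after $t$ is free in $S$. Unions of $t$-stuck sets are $t$-stuck. For $A\subseteq[t]$, let
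$$S_t(A)=\text{the largest $t$-stuck subset of }A\cup\{t+1,\dots,n\}.$$
This set contains $A\cup U_t$ and is monotone in $A$. It is computed by deleting free variables after $t$ for as long as possible. Intuitively, it contains the variables that must stay close to $A$ if the UP plays close to $A$ from now on.

**Lemma 10.** *Let $A\subseteq[t]$ and $x=t+1$.*

1. *$S_{t+1}(A)\subseteq S_t(A)$.*
2. *If $x\in S_t(A)$, then $S_{t+1}(A\cup\{x\})\subseteq S_t(A)$. This applies whenever $x$ is universal.*
3. *If $x\notin S_t(A)$, then $x$ is free in $S_{t+1}(A\cup\{x\})$.*

*Proof.* The set in item 1 omits $x$, so it is $t$-stuck. For item 2, the union of the two sets is $(t+1)$-stuck. The variable $x$ is not free in this union, since it is not free in $S_t(A)$. Hence the union is $t$-stuck. If item 3 failed, $S_{t+1}(A\cup\{x\})$ would be a $t$-stuck set containing $x$. ∎

> **Algorithm 1** (level $k$). Accept if the following tests all succeed, and reject otherwise.
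>
> - **(T1)** Every variable $p$ is safe in $S_p(\{p\})$.
> - **(T2)** For every universal $u$ and every $c\in C$, no $c$-path in $S_u([u])$ leads from an earlier variable to $u$.
> - **(T3)** If $e$ exists, every universal $u$ is safe in $S_u([u])$.

The algorithm makes $O(n^3)$ calls to the algorithm for level $k+1$ and otherwise only tests reachability. The number of levels is fixed, so it runs in polynomial time.

**Example 11.** In branching time, let $x<y$ mean that $y$ is a proper ancestor of $x$, and let $\parallel$ denote incomparability. There is one level, with $C=\{<,\parallel\}$.

In $\forall u\forall v\exists x\,(x\le u\wedge x\le v)$, the variable $x$ is reached from $u$ for both atoms in $C$, so it is not deleted. Test (T2) then fails on the $\parallel$-path $u,x,v$. If both inequalities are reversed, $x$ is free by means of the atom $<$, and all tests succeed.

From now on we fix an $E_k$-class, its quotient $Q$, and a tree system from Lemma 8. A variable is *placed at* the point containing its value.

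### 3.3 False instances

**Lemma 12.** *If Algorithm 1 rejects, the UP has a winning strategy.*

*Proof.* Let $t$ be the variable for which a test fails, and let $S$ be the set in that test. Then $S$ is $t$-stuck and contains $U_t$. The UP plays arbitrarily before $t$.

From $t$ on, he maintains a finite set $Y$ of points containing those of all variables of $S$ played so far. If $e$ exists, he ensures $|Y|\ge2$. He also maintains a target $p\in S$ and one of two modes, which starts when $p$ is played.

*Separation.* The root of $T(Y)$ has sides with $Y_1\times Y_2\subseteq c$, and $p$ is placed in $Y_2$. A $c$-path in $S$ leads to $p$ from a variable placed in $Y_1$ or from $U_p$. The UP places all subsequent universal variables at a point of $Y_1$.

*Collapse.* The set $K(S,p)$ is not viable. If $e$ does not exist, $Y$ consists of the point of $p$. If $e$ exists, that point is a tight child of the root of $T(Y)$. The UP places all subsequent universal variables at this point. He chooses their values by a winning strategy for $\Phi[K(S,p)]$ in that $E_{k+1}$-class. If a variable of $K(S,p)$ is placed elsewhere, he continues with arbitrary values in the class.

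The failed test provides an initial mode with target $t$.

- If (T2) fails for $c$, the UP hangs $t$ with label $c$ on the top edge of the tree of all earlier points. He enters separation mode.
- If (T3) fails, he does the same with label $r$, using an auxiliary point if there are no earlier variables. One of the two modes applies, according to why $t$ is unsafe.
- If (T1) fails, let $y$ be the point of $t$, chosen arbitrarily if $t$ is universal. Put $Y=\{y\}$ if $e$ does not exist. Otherwise put $Y=\{y,z\}$, where $\langle y,z\rangle=e$. Again one of the modes applies.

If $t$ is universal and the mode is collapse, its value within its point is the first move of the auxiliary strategy.

Say that a variable of $S$ *escapes* if its point hangs on the top edge of the current tree $T(Y)$. Suppose that $q$ escapes, with label $c$. Then $q$ is existential and $q>t$, so it is not free in $S$. Moreover $c\in C$, since the label $e$ would require $|Y|=1$.

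There are two possibilities. If a $c$-path in $S$ leads to $q$ from an earlier or a universal variable, the UP enters separation mode with target $q$. Otherwise $c=r$ and $K(S,q)$ is not viable, and he enters collapse mode with target $q$.

Consider the last mode entered. Since there is no further escape, the root split only acquires additional points on its two sides. In the one-point case, all of $S$ stays at that point. In separation mode, (P) gives a violated constraint. In collapse mode, either (P) gives a violated constraint, or all of $K(S,p)$ is placed at the point of $p$. In the latter case the auxiliary strategy wins. ∎

### 3.4 True instances

**Lemma 13.** *If Algorithm 1 accepts, the EP has a winning strategy.*

*Proof.* After $t\geq 1$ moves, let $X$ be the set of points used, and let $V_y$ be the set of variables placed at $y$. Call an edge of $T(X)$ *wide* if its width is at least $3^{n-t}$. The top edge is always wide.

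For an edge $\varepsilon$, let $A(\varepsilon)$ be the set of variables placed below it, and put $S(\varepsilon)=S_t(A(\varepsilon))$. For a node or leaf $\nu$, put $S(\nu)=S(\varepsilon)$, where $\varepsilon$ is the nearest wide edge above $\nu$. By Lemma 8 and (W3):

- a non-tight leaf $y$ has $S(y)=S_t(V_y)$;
- a tight leaf has the same set as its parent.

When a point $y$ is first used, the EP fixes a viable set $K_y$. He maintains two invariants.

> **(I1)** If a node $\nu$ has sides with $X_1\times X_2\subseteq c$, then no $c$-path in $S(\nu)$ leads from a variable placed in $X_1$ to one placed in $X_2$.
>
> **(I2)** Every point $y\in X$ satisfies $V_y\cup U_t\subseteq K_y$. If $e$ does not exist, every variable after $t$ in $S(y)$ belongs to $K_y$. If $e$ exists, every variable after $t$ with an $r$-path in $S(y)$ to $V_y\cup U_t$ belongs to $K_y$, and no $r$-path in $S(y)$ leads from $U_t$ to $V_y$.

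Suppose that a variable $p$ creates a new leaf $y$, and that $p$ is safe in some $S\supseteq S(y)$. Then $K_y=K(S,p)$ establishes (I2) for $y$. If $y$ is not tight, (T1) supplies such a set $S$. This also handles the first move, for which any point will do.

*The EP's move.* To place $x=t+1$, the EP descends the tree from the top edge, using three rules.

1. On reaching a wide edge $\varepsilon$ with $x\notin S(\varepsilon)$, he stops. By Lemma 10, $x$ is free in $S'=S_{t+1}(A(\varepsilon)\cup\{x\})$ by means of some $c\in C$. Using (W2), he hangs $x$ on $\varepsilon$ with label $c$, leaving both parts wide for the next move.
2. At a node $\nu$, he orders its sides so that $X_1\times X_2\subseteq c\in C$. He proceeds to $X_2$ if a $c$-path in $S(\nu)$ leads from $x$ to a variable placed there. Otherwise he proceeds to $X_1$.
3. At a leaf $y$, he places $x$ at $y$ if $e$ does not exist or an $r$-path in $S(y)$ leads from $x$ to $V_y$. Otherwise he places $x$ at a point $z$ with $\langle y,z\rangle=e$.

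At every vertex $\nu$ that he reaches, $x\in S(\nu)$. In the last case of rule 3, the leaf $y$ is not tight, because rule 2 enters a tight leaf only along an $r$-path. By (W3), $z$ therefore hangs on the edge above $y$.

*The sets of old vertices only shrink.* Consider a move by either player, and an old vertex $\nu$ whose nearest wide edge was $\varepsilon$. By (W1), $\varepsilon$ or one of its parts remains wide. The variables below the new nearest wide edge of $\nu$ thus lie in $A(\varepsilon)\cup\{x\}$, where $x=t+1$.

They include $x$ only if $x\in S(\varepsilon)$. This is automatic for universal $x$. For existential $x$ it follows from the rules, because rule 1 leaves the lower part wide. By monotonicity and Lemma 10, the new set $S(\nu)$ is contained in the old one. It therefore suffices to check the invariants where $x$ is involved.

*After an existential move.* Rule 2 preserves (I1). This is immediate when $x$ goes to $X_1$. When it goes to $X_2$, a path from $X_1$ to $x$ would extend to a previously forbidden path.

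Under rule 1, the new node has the set $S'$, so (I1) follows from freeness. The new leaf is tight only if $c=r$. In that case its set is also $S'$, in which $x$ is safe, so (I2) can be established.

Suppose rule 3 places $x$ at $y$. Then $x\in K_y$ by (I2). If $e$ exists, any $r$-path to $x$ extends to one ending in the old set $V_y$, so (I2) is preserved.

In the last case of rule 3, the new leaf is not tight, while $y$ becomes tight. The new node has the same set as $y$, and it satisfies (I1) because there is no $r$-path from $x$ to $V_y$.

*After a universal move.* Let $u=t+1$. Every new set $S(\nu)$ is contained in $S_u([u])$. Consider an old or new node above $u$, with sides ordered so that $X_1\times X_2\subseteq c\in C$.

- If $u$ is placed in $X_2$, then (T2) for $c$ excludes a path from $X_1$ to $u$.
- If $u$ is placed in $X_1$ and $c\ne r$, then (T2) for $c^{-1}$ excludes a path from $u$ to $X_2$.
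- If $u$ is placed in $X_1$ and $c=r$, then $X_2$ is a tight leaf $y$ that was already in use. Its set equals that of the node, so the old invariant (I2) excludes a path from $u$ to $V_y$.

This proves (I1).

If $u$ creates a tight leaf, (T3) establishes (I2) for it. If $u$ is placed at an old point $y$, then $u\in K_y$, and the set $V_y\cup U_t$ does not change. The only new requirement, when $e$ exists, is that no $r$-path lead from $U_u$ to $u$. This also follows from (T3).

*Choosing values.* For each point $y$, the EP runs an auxiliary play on $\Phi[K_y]$ in the $E_{k+1}$-class $y$, following a winning strategy. Universal variables placed at $y$ receive their actual values in this play. Other universal variables of $K_y$ receive arbitrary values. When he places an existential variable at $y$, he uses the value prescribed by the auxiliary strategy.

At the end, $V_y\subseteq K_y$, so all constraints within one point hold. Two variables at different points both belong to $S(\nu)$, where $\nu$ is the node separating them. Their constraints hold by (I1). ∎

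Lemmas 12 and 13 complete the induction for Proposition 9 and prove Theorem 1.

## 4 Identifying the hard cases

A *gate* is a pp-definable ternary relation $D$ such that $D(x,y,x)$ always holds and $D(x,x,z)$ implies $z=x$. The model is the relation $x=y\Rightarrow x=z$ of [21]. We cannot expect to define that relation exactly, but its reduction can be adapted to a weaker hypothesis.

**Lemma 14.** *Suppose there are a gate $D$ and elements $s\neq f$ such that every $u\in B$ satisfies $D(s,u,f)$ or $D(f,u,s)$. Then $\mathrm{QCSP}(\mathfrak B)$ is PSPACE-hard.*

*Proof.* Let $\theta=Q_1x_1\cdots Q_nx_n\,\chi$ be a quantified Boolean formula, where $\chi$ is a non-empty conjunction of non-empty clauses. Put $I=\{j:Q_j=\forall\}$. We construct an instance that is false exactly when $\theta$ is true.

Its prefix starts with $\exists t\,\exists z_0$, and it has the constraint $t\ne z_0$. For $j=1,\dots,n$, *round $j$* consists of $\exists z_j$, present only if $j\in I$, followed by $\forall y_j^0\,\forall y_j^1$. All remaining variables are existential and come last. The literals $x_j$ and $\neg x_j$ correspond to $y_j^1$ and $y_j^0$, respectively.

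A *wire* from $v$ to $v'$ with *guards* $Y_1,\dots,Y_m$ consists of variables $v=v_0,v_1,\dots,v_m=v'$, the inner ones fresh, and the constraints $D(v_{i-1},y,v_i)$ for all $y\in Y_i$. If every guard contains a variable with the same value as $v$, the wire forces $v'=v$.

For each $i\in I\cup\{0\}$, introduce a variable $w_i$ and two wires.

- The wire $A_i$ leads from $t$ to $w_i$. It has one guard for each clause of $\chi$, consisting of the variables corresponding to its literals. It also has the guard $\{y_i^0\}$ if $i>0$, and the guards $\{z_j\}$ and $\{y_j^1\}$ for every $j\in I$ with $j>i$.
- The wire $B_i$ leads from $z_i$ to $w_i$. Its guards are $\{y_j^0,y_j^1\}$ for $j\ge\max(i,1)$.

*Suppose that $\theta$ is true.* We may assume that the EP plays $t\ne z_0$. The UP tracks the last index $i$ so far with $z_i\ne t$. For $j\in I$, he sets $b_j=1$ if $z_j=t$, and $b_j=0$ otherwise. For $j\notin I$, he chooses $b_j$ by a strategy witnessing $\theta$. He plays
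$$y_j^{b_j}=t,\qquad y_j^{1-b_j}=z_i.$$
For the final index $i$, the wire $A_i$ forces $w_i=t$ and the wire $B_i$ forces $w_i=z_i$. So the UP wins.

*Suppose that $\theta$ is false.* Say that $u$ *blocks $s$* if $D(s,u,f)$, and that it *blocks $f$* if $D(f,u,s)$. Every element blocks at least one of the two. The element $f$ does not block $f$, so it blocks $s$.

The EP plays $t=s$ and $z_0=f$, and follows a strategy refuting $\theta$. When it prescribes $b_j$ for $j\in I$, he plays $z_j=s$ if $b_j=1$ and $z_j=f$ if $b_j=0$. Such a round is *regular* if $y_j^{1-b_j}$ blocks $s$.

A round $j\notin I$ is regular if one of $y_j^0,y_j^1$ blocks $s$. He then chooses $b_j$ so that $y_j^{1-b_j}$ does. After the first irregular round, he sets all later $z_j$ to $s$.

Call a wire *broken* if all members of one of its guards block its starting value. A broken wire can end at either $s$ or $f$, and every wire can keep its starting value. It thus suffices to show that $A_i$ or $B_i$ is broken whenever $z_i=f$.

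Let $i$ be the last index with $z_i=f$. The guard $\{z_i\}$ breaks $A_{i'}$ for all $i'<i$. If all rounds are regular, the values $b_j$ falsify a clause, whose guard breaks $A_i$.

Otherwise let $j$ be the first irregular round, so $j\ge i$. If both $y_j^0$ and $y_j^1$ block $f$, then $B_i$ is broken. If not, one of them blocks $s$. By irregularity, $j\in I$ and this variable is $y_j^{b_j}$. Now either $b_j=0$ and $j=i$, or $b_j=1$ and $j>i$. In both cases $\{y_j^{b_j}\}$ is a guard that breaks $A_i$. ∎

**Lemma 15.** *If $\mathfrak B$ is not decomposable, it satisfies the hypothesis of Lemma 14.*

*Proof.* For an irreflexive relation $H$ of $\mathfrak B$, consider the pp-definable relation
$$J_H(x,y,z)\iff\big(H(x,z)\vee x=z\big)\wedge\neg H(y,z).$$
Then $J_H(x,x,z)$ implies $z=x$. Call $H$ *usable* if for all $x,y$ there is a $z$ with $J_H(x,y,z)$.

The choice $z=x$ works unless $H(y,x)$. Every symmetric $H$ is therefore usable, since $z=y$ works in the remaining case. A non-transitive asymmetric atom $H$ is also usable. Indeed, (E) extends each pair $(y,x)\in H$ by a $z$ with $H(x,z)$ and $\neg H(y,z)$.

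If $H$ is usable and $H'$ is irreflexive and disjoint from $H^{-1}$, then
$$D_{H,H'}(x,y,z)\iff\exists v\,\big(J_H(x,y,v)\wedge J_{H'}(x,v,z)\big)$$
is a gate. It contains $(x,y,z)$ whenever $H(x,y)$, $H'(x,z)$ and $\neg H'(y,z)$ hold, as witnessed by $v=y$.

We now use Lemma 6 to choose a finite set $P$ containing $s$ and $f$, and a family $\mathcal H$ of usable relations.

In case (a), let $P=\{s,w,f\}$ be the triangle. In case (b), let $P$ be the path $s,w,f,g$. In both cases, let $\mathcal H$ be the set of shades. Let $H'$ be the shade of $(s,f)$, and let $H$ be the union of all other shades. Then $D_{H,H'}$ contains $(s,w,f)$ and $(f,w,s)$.

In case (c), let $P=\{s,f,g\}$, where $c(s,f)$ and $c(f,g)$ hold but $c(s,g)$ fails. Put $\mathcal H=\{c,c^{-1}\}$. Then $D_{c,c}$ contains $(s,f,f)$, and $D_{c^{-1},c^{-1}}$ contains $(f,s,s)$.

In every case, therefore, there are $w_s,w_f\in P$ and gates $D_s,D_f$ with $D_s(s,w_s,f)$ and $D_f(f,w_f,s)$.

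Say that $z\notin\{y,y'\}$ *distinguishes* $y$ and $y'$ if, for some $H\in\mathcal H$, exactly one of $H(y,z)$ and $H(y',z)$ holds. In each of the three cases, one checks directly that every proper subset of $P$ with at least two elements contains a pair distinguished by an element of $P$ outside it. So any two elements of $P$ generate all of $P$ by successively adding distinguishing elements.

Let $u\in B$. We claim that $\{x,u\}$ generates $P$ in this way for some $x\in\{s,f\}$. This is clear if $u\in P$. Otherwise, an element of $P$ that distinguishes $s$ from $f$ also distinguishes $u$ from one of them, which proves the claim.

Thus $w_x$ is obtained from $x$ and $u$ in at most $|P|$ steps, each of the form $J_H(y,y',z)$ with $H\in\mathcal H$. Write these steps as a pp-formula $G(x,y,w)$, now regarding $x,y,w$ as variables. By usability, every pair $(x,y)$ has some output $w$. If $x=y$, that output is $x$.

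Consequently, both relations
$$\exists w\,\big(G(x,y,w)\wedge D_s(x,w,z)\big),\qquad \exists w\,\big(G(x,y,w)\wedge D_f(x,w,z)\big)$$
are gates. Either the first contains $(s,u,f)$ or the second contains $(f,u,s)$.

Only finitely many formulas $G$ arise as $u$ varies. If $D_1$ and $D_2$ are gates, then $\exists v\,(D_1(x,y,v)\wedge D_2(v,y,z))$ is a gate containing both. Combining the finitely many gates gives the required $D$. ∎

**Lemma 16.** *If $\mathfrak B$ has a finite section, then $\mathrm{QCSP}(\mathfrak B)$ is PSPACE-hard.*

*Proof.* Let $E'\subseteq E$ witness the finite section. If $\mathfrak B$ is not integral, take $E=B^2$ and the relation $E'$ from Section 2.2. Let $m$ be the least number of $E'$-classes in an $E$-class. Then $m$ is finite, and $m\ge2$ by integrality or by the choice of $E'$.

To quantify over the $E'$-classes within one $E$-class, begin with $\forall a$ and impose $E(x,a)$ on every variable $x$ of a given instance. Replace each $\forall x$ by $\forall x'\exists x$, with the additional constraint $E(x,x')\Rightarrow E'(x,x')$. The UP can then prescribe the $E'$-class of $x$. Playing $x'$ outside the class of $a$ only leaves that choice to the EP.

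Suppose that $m\ge3$. Translate an instance of $\mathrm{QCSP}(K_m)$ in this way, replacing disequality by $\neg E'$. If the instance is false, the UP wins by choosing an $E$-class with exactly $m$ subclasses.

If it is true, no universal variable is constrained together with an earlier variable. In any $E$-class, the EP names $m$ subclasses by the colours and follows his strategy. He interprets a universal move in any other subclass as the first colour. All constraints then hold.

Suppose that $m=2$. If $\mathfrak B$ is integral, (E) shows that every $E$-class has exactly two subclasses. Moreover $E'$ is not equality, so every subclass has at least two elements. If $\mathfrak B$ is not integral, there is only one $E$-class. In both cases, name the subclasses $0$ and $1$ so that subclass $1$ has at least two elements.

The relation $\neg E'$ gives Boolean disequality. Define $R(x,y,z)$ by the existence of $x',y',z'$ in the same subclasses as $x,y,z$, respectively, such that
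$$\big(E'(x',y')\Rightarrow x'=y'\big)\wedge\big(E'(y',z')\Rightarrow y'=z'\big)\wedge x'\ne z'.$$
As a Boolean relation, $R$ consists of $001,011,100,110,101$, together with $010$ if subclass $0$ is not a singleton. It is the same relation in every $E$-class.

The relation $R$ is not affine, since it has five or six tuples. It is not bijunctive, since it omits the majority $111$ of $011,110,101$. Disequality is neither Horn nor dual Horn. Hardness follows from [11]. ∎

Lemmas 14–16 prove Theorem 2, and hence Theorem 3.

*Proof of Corollary 5.* Over a normal representation, the game can be played on networks of atoms with consistent triangles. So the QCSP is in PSPACE. The listed products are decomposable and have no finite section.

Conversely, suppose that $\mathfrak B$ has these two properties. By Section 3.1, it suffices to show that every level has only one shade. If some level has several, choose $c,d\in C$ of different shades with $c^{-1}\in C$.

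Hang points above a leaf with labels $c,d,c$, and separately with labels $c^{-1},d,c^{-1}$. Each time we obtain a triple $(a_1,a_2,a_3)$ with $\langle a_i,a_j\rangle=c$ for $i<j$, and a fourth point. The fourth point has the shade of $d$ towards $a_1,a_2$ in the first case and towards $a_2,a_3$ in the second. Towards the remaining point it has the shade of $c$.

By homogeneity, one triple has both extensions. The first forces its tree to isolate $a_3$ and the second forces it to isolate $a_1$, a contradiction. ∎

## 5 Open questions

*Question 1.* Which proper fragments of Allen's interval algebra have a QCSP in P? Theorem 2 settles the full algebra, because the atom *meets* is not transitive, but our gates need unions of atoms that a fragment may lack.

*Question 2.* Which relations of higher arity can be added to the point algebra for branching time while keeping its QCSP in P? This is the branching analogue of the problem studied in [18].

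*Question 3.* Is the QCSP of every decomposable representation without finite sections definable in fixed-point logic?

## References

1. A. Aho, Y. Sagiv, T. Szymanski, J. Ullman. Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions. *SIAM J. Comput.* 10, 1981.
2. B. Aspvall, M. Plass, R. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. *Inf. Process. Lett.* 8, 1979.
3. S. Böcker, A. Dress. Recovering symbolically dated, rooted trees from symbolic ultrametrics. *Adv. Math.* 138, 1998.
4. M. Bodirsky, H. Chen. Quantified equality constraints. *SIAM J. Comput.* 39, 2010.
5. M. Bodirsky, M. Jahn, S. Knäuer, M. Konečný, P. Winkler. Network satisfaction over four-atom relation algebras: complexity and representations. arXiv:2507.09324.
6. M. Bodirsky, S. Knäuer. Hardness of network satisfaction for relation algebras with normal representations. arXiv:1912.08482.
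7. M. Bodirsky, S. Knäuer. The complexity of network satisfaction problems for symmetric relation algebras with a flexible atom. *J. Artif. Intell. Res.* 75, 2022.
8. M. Bodirsky, M. Kutz. Determining the consistency of partial tree descriptions. *Artif. Intell.* 171, 2007.
9. F. Börner, A. Bulatov, H. Chen, P. Jeavons, A. Krokhin. The complexity of constraint satisfaction games and QCSP. *Inf. Comput.* 207, 2009.
10. H. Chen, M. Wrona. Guarded Ord-Horn: a tractable fragment of quantified constraint satisfaction. *TIME*, 2012.
11. N. Creignou, S. Khanna, M. Sudan. *Complexity Classifications of Boolean Constraint Satisfaction Problems.* SIAM, 2001.
12. A. Ehrenfeucht, T. Harju, G. Rozenberg. *The Theory of 2-Structures.* World Scientific, 1999.
13. T. Gallai. Transitiv orientierbare Graphen. *Acta Math. Acad. Sci. Hungar.* 18, 1967.
14. M. Golumbic, H. Kaplan, R. Shamir. Graph sandwich problems. *J. Algorithms* 19, 1995.
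15. R. Hirsch. Relation algebras of intervals. *Artif. Intell.* 83, 1996.
16. R. Hirsch. Expressive power and complexity in algebraic logic. *J. Log. Comput.* 7, 1997.
17. R. Hirsch. A finite relation algebra with undecidable network satisfaction problem. *Log. J. IGPL* 7, 1999.
18. J. Rydval, Ž. Semanišinová, M. Wrona. Identifying tractable quantified temporal constraints within Ord-Horn. *ICALP*, 2024. arXiv:2402.09187.
19. D. Seinsche. On a property of the class of $n$-colorable graphs. *J. Combin. Theory Ser. B* 16, 1974.
20. D. Zhuk, B. Martin. QCSP monsters and the demise of the Chen conjecture. *J. ACM* 69, 2022.
21. D. Zhuk, B. Martin, M. Wrona. The complete classification for quantified equality constraints. *SODA*, 2023. arXiv:2104.00406.
22. Network satisfaction for normal symmetric relation algebras: a complexity trichotomy. Preprint, 2026. arXiv:2612.37305.
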